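\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\parskip=\smallskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Arakelian approximation of maps into compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakelian's theorem on uniform holomorphic approximation on closed subsets of
plane domains is known to hold for maps into compact complex homogeneous
manifolds. We show that it does not extend to compact Oka manifolds. For a
complex $2$-torus blown up at a point it fails on a half-plane, and indeed on
every Arakelian set $E\subsetneq\C$ which is not a Carleman set. More
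generally, a compact complex manifold for which the theorem holds has
pseudoeffective tangent bundle and contains no trapped rational curve. We
deduce that among projective surfaces, projective hypersurfaces, projective
toric manifolds and projective manifolds with $c_1=0$, the theorem holds
precisely for the homogeneous ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1964 Arakelian \cite{Ar64} determined the closed sets $E\subset\C$ on which
every continuous function, holomorphic in the interior $E^\circ$, is a uniform
limit of entire functions. He later solved the same problem in an arbitrary
plane domain \cite{Ar68}. The sets in question, now called Arakelian sets, are
described by a purely topological condition. His theorem contains those of
Runge and Mergelyan on polynomial approximation.

For versions on Riemann surfaces see Scheinberg \cite{Sch}, and for the history
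of the subject see the survey of Forn\ae ss, Forstneri\v{c} and Wold
\cite{FFW}. We are concerned with maps rather than functions. Say that a
compact complex manifold $Y$ has the \emph{Arakelian property} if, for every
domain $X\subset\C$ and every Arakelian set $E\subset X$, each continuous map
$X\to Y$ which is holomorphic on $E^\circ$ can be approximated uniformly on
$E$ by holomorphic maps $X\to Y$. Forstneri\v{c} \cite{F19} proved that
\emph{every compact complex homogeneous manifold has the Arakelian property}.
In the same paper he extended Mergelyan's theorem to maps into any Oka
manifold. Oka manifolds, for which we refer to \cite{Fbook}, are the targets
for which Runge's theorem holds on all Stein manifolds, and they form a much
larger class than the homogeneous ones. His results thus leave open whether
every compact Oka manifold has the Arakelian property.

We answer this question in the negative. The surface in our first theorem is
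Oka by \cite[\S 6.4]{Fbook}. Here and below, $d$ denotes the distance function
of a Hermitian metric on the target.

\begin{thm}\label{thm:torus}
Let $Y$ be a complex $2$-torus blown up at one point. There is $\epsilon>0$
with the following property. Let $E\subsetneq\C$ be a closed set such that,
for some compact set $K$, the union of the components of $E^\circ$ meeting $K$
is unbounded. Then there is a continuous map $f:\C\to Y$, holomorphic on a
neighbourhood of $E$, such that $\sup_E d(f,F)>\epsilon$ for every holomorphic
map $F:\C\to Y$.
\end{thm}

The failure is not peculiar to this surface. Call a nonconstant holomorphic map
$g:\PP^1\to Y$ a \emph{trapped rational curve} if there is a proper closed
analytic subset of $Y$ containing the image of every holomorphic map
$\PP^1\to Y$ sufficiently close to $g$.

\begin{thm}\label{thm:main}
Let $Y$ be a connected compact complex manifold of positive dimension which has
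the Arakelian property. Then:
\begin{enumerate}[\rm (i)]
\item the tangent bundle of $Y$ is pseudoeffective;
\item $Y$ contains no trapped rational curve.
\end{enumerate}
For {\rm (ii)} it suffices to assume the Arakelian property for $X=\C$.
\end{thm}

Roughly speaking, approximation on a noncompact set requires that arbitrarily
complicated holomorphic curves in $Y$ can be moved by a small but definite
amount, and this is a positivity condition on $TY$. The method leads to a
converse of Forstneri\v{c}'s theorem for several classes of targets.

\begin{thm}\label{thm:class}
Let $Y$ be a connected projective manifold of one of the following types:
\begin{enumerate}[\rm (a)]
\item a hypersurface in a projective space;
\item a toric manifold;
\item a manifold with $c_1(Y)=0$ in $H^2(Y,\R)$;
\item a surface.
\end{enumerate}
Then $Y$ has the Arakelian property if and only if it is homogeneous.
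\end{thm}

In particular, the projective surfaces with the Arakelian property are $\PP^2$,
$\PP^1\times\PP^1$, the products of $\PP^1$ with an elliptic curve, and the
abelian surfaces.

Arakelian sets and pseudoeffective tangent bundles are defined in
\S\ref{sec:prelim}, and Theorem \ref{thm:torus} is proved in \S\ref{sec:torus}.
The proof of Theorem \ref{thm:main} occupies \S\ref{sec:compact}. It combines
the familiar smoothing of nodal curves with Siu's theorem on Stein
neighbourhoods \cite{Siu} and the theorem of Poletsky and Rosay on analytic
discs \cite{Pol,Ros}. In both proofs smallness is carried from far away to a
fixed compact set through long components of $E^\circ$. This device goes back
to Gauthier's work on tangential approximation \cite{Gau}. Theorem
\ref{thm:class} is proved in \S\ref{sec:proj}, with the help of results on
pseudoeffective tangent bundles from \cite{HLS,HP,JLZ}.

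Some remarks on the scope of these theorems are in order.

First, by the theorems of Gauthier \cite{Gau} and Nersesyan \cite{Ner}, an
Arakelian set $E\subsetneq\C$ satisfies the hypothesis of Theorem
\ref{thm:torus} exactly when it is not a Carleman set, that is, when functions
on $E$ cannot always be approximated within an arbitrary positive continuous
error. Closed half-planes, strips and sectors are examples.

Secondly, the counterexamples behind Theorem \ref{thm:torus} and Theorem
\ref{thm:main}(ii) are defined on $\C$. In our other counterexamples $X$ is in
general the complement of a closed discrete subset of $\C$, and we do not claim
that Theorem \ref{thm:main}(i) or Theorem \ref{thm:class} remains true if only
$X=\C$ is allowed.

Thirdly, we have not proved the converse of Forstneri\v{c}'s theorem in full
generality, so the following question remains.

\noindent\emph{Is every connected compact complex manifold with the Arakelian
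property homogeneous?}

We close with some further compact Oka manifolds which lack the Arakelian
property.
\begin{enumerate}[(a)]
\item The projective plane blown up at one point. Its exceptional curve is
trapped.
\item Smooth hypersurfaces in $\PP^{n+1}$ of degree $3,\dots,n+1$. These are
Fano manifolds, and hence Oka by \cite[Theorem 1.10]{ADGWX}.
\item Bielliptic surfaces. Thus the Arakelian property, unlike the Oka
property, does not pass to finite unramified quotients.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Throughout, $Y$ is a connected compact complex manifold of dimension $n\geq1$
with a Hermitian metric. Any two Riemannian distances on $Y$ are comparable, so
the Arakelian property does not depend on the metric. We write
$\PP^1=\C\cup\{\infty\}$ and denote the open unit disc by $\D$. A map is
holomorphic on a compact set if it is holomorphic on some neighbourhood of it.

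\subsection{Arakelian sets}
Let $X\subset\C$ be a domain with one-point compactification
$X^*=X\cup\{*\}$. A relatively closed set $E\subset X$ is an \emph{Arakelian
set} if $X^*\setminus E$ is connected, and locally connected at $*$. The
following condition clearly suffices.

\begin{enumerate}[(A)]
\item Every point of $X\setminus E$ is the initial point of a path in
$X\setminus E$ tending to $*$. Moreover, for each compact $K\subset X$ there is
a compact $L\subset X$ such that the path can be chosen disjoint from $K$
whenever the point lies outside $L$.
\end{enumerate}

\subsection{Close maps}\label{ss:close}
Two maps $g,g'$ from the same set to $Y$ are \emph{$\epsilon$-close} if
$d(g,g')\leq\epsilon$ everywhere. Fix $\epsilon_0>0$ such that every closed
ball of radius $2\epsilon_0$ in $Y$ lies in a coordinate chart. From now on
$0<\epsilon\leq\epsilon_0$.

\begin{lemma}\label{lem:montel}
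Let $\Omega\subset\PP^1$ be a domain. Let $g_k,g_k'$ be $\epsilon$-close
holomorphic maps into $Y$, defined on any given compact subset of $\Omega$ for
all large $k$. If $g_k\to g$ locally uniformly on $\Omega$, then a subsequence
of $(g_k')$ converges locally uniformly to a holomorphic map which is
$\epsilon$-close to $g$.
\end{lemma}

\begin{proof}
Each $z\in\Omega$ has a neighbourhood which $g_k'$ maps into the closed ball of
radius $2\epsilon_0$ about $g(z)$ for all large $k$. Apply Montel's theorem in
charts and take a diagonal subsequence.
\end{proof}

Siu's theorem \cite{Siu} says that a Stein subvariety of a complex manifold has
a Stein neighbourhood. We need two standard consequences; see also
\cite[Chapter 3]{Fbook}.

\begin{enumerate}[(S1)]
\item A holomorphic map from a closed subvariety $T$ of a Stein manifold to $Y$
extends holomorphically to a neighbourhood of $T$.
\item If $h:\overline\D\to Y$ is holomorphic, then there is a holomorphic map
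$\Theta(\zeta,c)$ from a neighbourhood of
$\overline\D\times\{0\}\subset\C\times\C^n$ to $Y$ such that
$\Theta(\zeta,0)=h(\zeta)$ and $\partial_c\Theta(\zeta,0)$ is invertible for all
$\zeta\in\overline\D$.
\end{enumerate}

For (S1), embed a Stein neighbourhood of the graph in a Euclidean space, extend
by Cartan's theorem, and compose with a holomorphic neighbourhood retraction.
For (S2), extend a frame of $h^*TY$ to vertical holomorphic vector fields on a
Stein neighbourhood of the graph and compose their flows. By the inverse
function theorem, every holomorphic map $\D\to Y$ sufficiently close to $h$
equals $\Theta(\zeta,c(\zeta))$ for a unique small holomorphic map
$c:\D\to\C^n$.

\subsection{Pseudoeffective tangent bundles}\label{ss:psef}
The bundle $TY$ is \emph{pseudoeffective} if the total space of $T^*Y$ carries
a plurisubharmonic function $\nu\not\equiv-\infty$ with
\begin{equation}\label{eq:homog}
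\nu(t\lambda)=\nu(\lambda)+\log|t|,\qquad \lambda\in T^*Y,\ t\in\C^*.
\end{equation}
Such a function is the same thing as a singular metric with semipositive
curvature current on the line bundle $\mathcal O(1)$ over the manifold of lines
in $T^*Y$. For projective $Y$, this is therefore the notion used in
\cite{HLS,HP,JLZ}.

The theorem of Poletsky and Rosay \cite{Pol,Ros} is the following. Let $u$ be
an upper semicontinuous function on a connected complex manifold $V$, and put
\begin{equation}\label{eq:poletsky}
Pu(x)=\inf_a\ \frac1{2\pi}\int_0^{2\pi}u\bigl(a(e^{i\theta})\bigr)\,d\theta,
\end{equation}
where $a$ runs over the holomorphic maps $\overline\D\to V$ with $a(0)=x$. Then
$Pu$ is plurisubharmonic or identically $-\infty$.

\section{Blown-up torus target}\label{sec:torus}

In this section $\pi:Y\to\C^2/\Lambda$ is the blow-up of a torus at the origin.
We identify the exceptional curve with the set of lines in $\C^2$. The idea is
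to send $f$ through this curve at many nearby points, in two different
directions.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take an open ball $\mathbb B\subset\C^2$ about $0$, of radius at most $1$,
which injects into the torus. Choose $\epsilon$ so small that the following
hold whenever $d(p,p')\leq\epsilon$. The difference $\pi(p')-\pi(p)$ has a
representative $(a,b)\in\mathbb B$. If $p$ is the point $[1:0]$ of the
exceptional curve, then $|b|\leq|a|/2$, and if $p=[0:1]$, then $|a|\leq|b|/2$.
This is possible because $(a,b/a)$ and $(a/b,b)$ are coordinates on $Y$ centred
at these two points.

Choose $R$ with $K\subset\{|z|<R\}$. By hypothesis there are components $G_j$
of $E^\circ$ meeting $K$, not necessarily distinct, and pairwise disjoint open
discs $D_j\subset G_j\cap\{|z|>R+j\}$, $j\geq1$. Let $\Gamma_j\subset G_j$ be a
compact path from $K$ to $D_j$.

We claim that there are disjoint finite sets $P_j,Q_j\subset D_j$ such that
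every holomorphic map $(a,b):G_j\to\mathbb B$ with
\begin{equation}\label{eq:cones}
|b|\leq|a|/2\ \text{ on }P_j,\qquad |a|\leq|b|/2\ \text{ on }Q_j
\end{equation}
satisfies $|(a,b)|<1/j$ on $\Gamma_j$. If not, exhaust two disjoint countable
dense subsets of $D_j$ by finite sets and apply Montel's theorem. We obtain a
holomorphic map $(a,b)\not\equiv0$ on $G_j$ which satisfies both inequalities
throughout $D_j$. But then it vanishes on $D_j$, which is absurd.

Fix $z_0\notin E$. The union of all the sets $P_j$ and $Q_j$ is closed and
discrete. By interpolation there is an entire map $\Psi:\C\to\C^2$ with
$\Psi(z_0)\neq0$ such that $\Phi(z)=\Psi(z)/(z-z_0)$ satisfies
\[
\Phi=0,\ \Phi'=(1,0)\ \text{ on }P_j,\qquad
\Phi=0,\ \Phi'=(0,1)\ \text{ on }Q_j
\]
for all $j$. The nonconstant map $\Phi\bmod\Lambda$ lifts to a holomorphic map
$f:\C\setminus\{z_0\}\to Y$, and $f=[1:0]$ on $P_j$, $f=[0:1]$ on $Q_j$. Since
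$\pi$ induces an isomorphism of fundamental groups and $\pi\circ f$ factors
through $\C^2$, the image of a small circle about $z_0$ is null-homotopic.
After changing $f$ inside this circle, away from $E$, we may assume that $f$ is
continuous on $\C$.

Suppose that $F:\C\to Y$ is holomorphic and $\epsilon$-close to $f$ on $E$. Then
$\pi\circ F-\pi\circ f$ is represented by a continuous map
$(a,b):E\to\mathbb B$ which is holomorphic on $E^\circ$ and satisfies
\eqref{eq:cones}. Hence $|(a,b)|<1/j$ on $\Gamma_j$. Each circle $|z|=r$ with
$R\leq r\leq R+1$ meets every $\Gamma_j$, so it contains a point of $E$ at
which $(a,b)=0$. Let $\widetilde F:\C\to\C^2$ be a lift of $\pi\circ F$. We
have shown that $\widetilde F-\Phi$ takes values in the countable set $\Lambda$
at uncountably many points. It is therefore constant, although it has a pole at
$z_0$. This contradiction proves the theorem.
\end{proof}

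\section{Compact target}\label{sec:compact}

We now prove Theorem \ref{thm:main}. The argument turns on the following sets.

\begin{defn}\label{def:B}
A \emph{test map} at $y\in Y$ is a holomorphic map $g:\Omega\to Y$, where
$\Omega\subset\PP^1$ is a domain containing $\infty$ and $g(\infty)=y$. We put
\[
B_\epsilon(g)=\{g'(\infty): g':\Omega\to Y\text{ is holomorphic and
$\epsilon$-close to }g\},
\]
and we let $B_\epsilon(y)$ be the intersection of the sets $B_\epsilon(g)$ over
all test maps at $y$.
\end{defn}

These sets contain $y$, decrease with $\epsilon$, and are compact by Lemma
\ref{lem:montel}. By a M\"obius transformation, any point of $\Omega$ can serve
in place of $\infty$. If $Y$ is homogeneous, then $B_\epsilon(y)$ is a
neighbourhood of $y$, since we may compose $g$ with automorphisms near the
identity.

The plan is as follows. Lemma \ref{lem:graft} grafts test maps onto a given
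map, so that each of them constrains the nearby maps at one point. In
Proposition \ref{prop:criterion} we use it to disprove the Arakelian property
when some $B_\epsilon(y)$ lies in a hypersurface. In Proposition
\ref{prop:psef} we use it again, together with a rescaling, to show that the
sets $B_\epsilon(y)$ reduce to points for small $\epsilon$ unless $TY$ is
pseudoeffective.

Call a holomorphic map $g:\Omega\to Y$ \emph{bordered} if
$\Omega\subsetneq\PP^1$ is a domain bounded by finitely many disjoint
$\mathcal C^1$ Jordan curves and $g$ is holomorphic on $\overline\Omega$.

\begin{lemma}\label{lem:graft}
Let $g_0:\Omega_0\to Y$ be bordered, let $a_1,\dots,a_m\in\Omega_0\cap\C$ be
distinct, and let $g_i:\Omega_i\to Y$ be a bordered test map at $g_0(a_i)$ for
$i=1,\dots,m$. For small $\delta>0$ put
\[
\Omega^\delta=\{z\in\Omega_0:(z-a_i)/\delta\in\Omega_i\text{ for }i=1,\dots,m\}.
\]
There are bordered maps $g^\delta:\Omega^\delta\to Y$ with the following
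properties.
\begin{enumerate}[\rm (a)]
\item As $\delta\to0$, $g^\delta\to g_0$ uniformly on compact subsets of
$\overline\Omega_0\setminus\{a_1,\dots,a_m\}$. If $\infty\in\Omega_0$, then
$g^\delta(\infty)=g_0(\infty)$.
\item Let $\delta_k\to0$, and let $F_k:\Omega^{\delta_k}\to Y$ be holomorphic
and $\epsilon$-close to $g^{\delta_k}$. Then a subsequence converges locally
uniformly on $\Omega_0\setminus\{a_1,\dots,a_m\}$ to a holomorphic map
$F:\Omega_0\to Y$ which is $\epsilon$-close to $g_0$ and satisfies
$F(a_i)\in B_\epsilon(g_i)$ for every $i$.
\end{enumerate}
The same holds, with $\Omega^\delta=\Omega_0$, if $g_0$ is constant and
$g_1,\dots,g_m$ are all equal to one test map $g$ defined on the whole of
$\PP^1$.
\end{lemma}

\begin{proof}
For $i=0,\dots,m$ choose a domain $U_i$ with
$\overline\Omega_i\subset U_i\subsetneq\PP^1$ on which $g_i$ is holomorphic. In
the Stein manifold $U_0\times\dots\times U_m$, with coordinates
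$(z,t_1,\dots,t_m)$, consider the curves
\[
T_0=\{t_l=\infty\text{ for all }l\},\qquad
T_i=\{z=a_i,\ t_l=\infty\text{ for }l\neq i\}\quad(1\leq i\leq m).
\]
Their union $T$ has only ordinary double points, at the points $T_0\cap T_i$.
The maps $g_0(z)$ on $T_0$ and $g_i(t_i)$ on $T_i$ agree there, so they define
a holomorphic map $T\to Y$. By (S1) it extends to a holomorphic map $H$ on a
neighbourhood of $T$. Put
\[
\iota_\delta(z)=\Bigl(z,\frac{z-a_1}\delta,\dots,\frac{z-a_m}\delta\Bigr).
\]
The sets $\iota_\delta(\overline{\Omega^\delta})$ lie in the compact set
$\overline\Omega_0\times\dots\times\overline\Omega_m$, and all their limit
points as $\delta\to0$ belong to $T$. Hence $g^\delta=H\circ\iota_\delta$ is a
bordered map for small $\delta$. The continuity of $H$ gives (a), and also the
following two facts.
\begin{enumerate}[(1)]
\item $g^\delta(a_i+\delta t)\to g_i(t)$ locally uniformly on
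$\Omega_i\setminus\{\infty\}$.
\item If $r>0$ is small, then for all small $\delta$ we have
$d(g^\delta,g_0(a_i))\leq\epsilon_0$ on the annulus
$\delta/r\leq|z-a_i|\leq r$.
\end{enumerate}
In the situation of the last sentence of the lemma we put instead
\[
g^\delta(z)=g\Bigl(\Bigl(\sum_{i=1}^m\frac{\delta}{z-a_i}\Bigr)^{-1}\Bigr).
\]
Then (a), (1) and (2) are immediate.

It remains to deduce (b). By (a), (1) and Lemma \ref{lem:montel}, we may pass
to a subsequence such that $F_k\to F$ on $\Omega_0\setminus\{a_1,\dots,a_m\}$
and $F_k(a_i+\delta_kt)\to g_i'(t)$ on $\Omega_i\setminus\{\infty\}$. The
limits are $\epsilon$-close to $g_0$ and $g_i$ respectively. On the annulus in
(2), $F_k$ takes values in the closed ball of radius $2\epsilon_0$ about
$g_0(a_i)$, which we regard as a compact subset of $\C^n$. Hence $F$ extends
holomorphically to $a_i$, and $g_i'$ to $\infty$. The mean values of $F_k$ over
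the two boundary circles of the annulus are equal. Letting $k\to\infty$ gives
$F(a_i)=g_i'(\infty)\in B_\epsilon(g_i)$.
\end{proof}

\begin{lemma}\label{lem:one}
For every open set $O\supset B_\epsilon(y)$ there is a bordered test map $g$ at
$y$ with $B_\epsilon(g)\subset O$.
\end{lemma}

\begin{proof}
If a test map is defined on $\PP^1$, then restricting it to
$\PP^1\setminus\{0\}$ does not change its set $B_\epsilon$, by the removable
singularity theorem. Every other test map is exhausted by bordered
restrictions. By Lemma \ref{lem:montel}, $B_\epsilon(y)$ is therefore the
intersection of the sets $B_\epsilon(g)$ over the bordered test maps at $y$. By
compactness there are bordered test maps $g_1,\dots,g_m$ at $y$ and $\kappa>0$
such that every point within distance $\kappa$ of each of the sets
$B_\epsilon(g_i)$ lies in $O$.

Let $g_0\equiv y$ on $\Omega_0=\PP^1\setminus\overline\D$. The holomorphic maps
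$F$ which are $\epsilon$-close to $g_0$ are equicontinuous at $\infty$. Choose
distinct finite points $a_1,\dots,a_m$ so near $\infty$ that
$d(F(a_i),F(\infty))<\kappa$ for all these maps. Lemma \ref{lem:graft} gives
bordered test maps $g^\delta$ at $y$. Every limit $F$ in part (b) of that lemma
satisfies $F(\infty)\in O$. As $Y\setminus O$ is closed, it follows that
$B_\epsilon(g^\delta)\subset O$ for small $\delta$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\varphi\not\equiv0$ be a holomorphic function on a connected neighbourhood
$U$ of $y_0\in Y$. Suppose that there are $\epsilon>0$ and points $y_k\to y_0$
such that
\[
B_\epsilon(y_k)\subset U\qquad\text{and}\qquad
\sup_{B_\epsilon(y_k)}|\varphi|\to0.
\]
Then $Y$ does not have the Arakelian property. If $\varphi$ vanishes on
$B_\epsilon(g)$ for a test map $g:\PP^1\to Y$ at $y_0$, then the property fails
for $X=\C$.
\end{prop}

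The points $y_k$ may all equal $y_0$. This will be the case in every
application except Lemma \ref{lem:atiyah}.

\begin{proof}
After shrinking $U$ and $\epsilon$ and rescaling $\varphi$, we may assume that
$U$ is a coordinate ball, that it contains the closed ball of radius
$2\epsilon$ about $y_0$, and that $|\varphi|\leq1$.

\emph{Step 1: the islands.} For $j\geq1$ let $G_j$ be the set of points at
distance less than $2^{-j-2}$ from the segment $[0,j+2]+i2^{-j}$, and let
$J_j=[0,1]+i2^{-j}$. The closures $\overline G_j$ are disjoint from each other
and from $\R$, and they accumulate exactly on $[0,\infty)$.

By Montel's theorem and the identity principle, there are a finite set
$A_j\subset G_j\cap\{\re z>j+1\}$ and $\eta_j>0$ such that every holomorphic
function $u:G_j\to\overline\D$ satisfies
\begin{equation}\label{eq:small}
|u|\leq\eta_j\text{ on }A_j\quad\Longrightarrow\quad|u|<1/j\text{ on }J_j.
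\end{equation}
Choose $k$ such that $d(y_k,y_0)<\epsilon/j$ and $|\varphi|<\eta_j$ on
$B_\epsilon(y_k)$. By Lemma \ref{lem:one} there is a bordered test map $g$ at
$y_k$ with $|\varphi|<\eta_j$ on $B_\epsilon(g)$. Apply Lemma \ref{lem:graft}
to the constant map $y_k$ on $G_j$, grafting $g$ at every point of $A_j$. For
small $\delta$ we obtain a bordered map $f_j:G_j'\to Y$, where
$G_j'\subset G_j$, with the following properties.
\begin{enumerate}[(1)]
\item $G_j\setminus G_j'$ is a finite union of disjoint closed Jordan domains
contained in $G_j\cap\{\re z>j+1\}$.
\item $d(f_j,y_0)<\epsilon/j$ on $\partial G_j$ and on
$\overline G_j\cap\{\re z\leq j+1\}$.
\item If $F:G_j'\to Y$ is holomorphic and $\epsilon$-close to $f_j$, then
$|\varphi\circ F|<1/j$ on $J_j$.
\end{enumerate}
The first two are clear from the lemma. If (3) failed along a sequence
$\delta\to0$, then part (b) of the lemma would give a holomorphic map
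$F:G_j\to U$ with $F(A_j)\subset B_\epsilon(g)$ and
$\max_{J_j}|\varphi\circ F|\geq1/j$, contrary to \eqref{eq:small}.

\emph{Step 2: the set.} Call the interiors of the Jordan domains in (1)
\emph{holes}. Let $S$ consist of one point from each hole. It is closed and
discrete in $\C$. Put
\[
X=\C\setminus S,\qquad E=\R\cup\bigcup_{j\geq1}\overline{G_j'}.
\]
The set $E$ is closed, and we check condition (A). A point of $X$ in a hole can
be joined within that hole to its puncture. Any other point of $X\setminus E$
lies outside $\R\cup\bigcup_j\overline G_j$. The horizontal ray from it which
points away from the imaginary axis also avoids this set, because each nonempty
horizontal section of $\overline G_j$ is an interval meeting that axis. Along
the ray $|z|$ increases to infinity.

Now let $K\subset X$ be compact, and take a closed disc about $0$ containing
$K$. Only finitely many holes meet this disc. Let $L$ be the union of the disc
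and the closures of these holes, with a small open disc removed about the
puncture of each. We take each small disc inside its hole and disjoint from
$K$. Then $L$ is as required in (A), so $E$ is an Arakelian set in $X$.

\emph{Step 3: the map.} Choose $p\in U$ with $\varphi(p)\neq0$. On $\R$ let $f$
be a path in $U$ equal to $p$ on $(-\infty,-2]$ and to $y_0$ on $[-1,\infty)$.
On $\overline{G_j'}$ let $f=f_j$. By (2), $f$ is continuous on $E$, and it is
holomorphic on $E^\circ=\bigcup_jG_j'$. Extend it over each punctured hole by
retracting onto the boundary of the hole. On the closed set
$\R\cup\bigcup_j\partial G_j$ the map $f$ has values in $U\cong\R^{2n}$, so
Tietze's theorem extends it to $\C\setminus\bigcup_jG_j$. By (1) and (2), the
result is a continuous map $f:X\to Y$.

Suppose that $f$ can be approximated uniformly on $E$. Then there is a
holomorphic map $F:X\to Y$ which is $\epsilon$-close to $f$ on $E$ and
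satisfies $F(\R)\subset U$ and $\varphi(F(-2))\neq0$. By (3),
$|\varphi\circ F|<1/j$ on $J_j$ for all $j$, so $\varphi\circ F=0$ on $[0,1]$.
This is impossible, since $\varphi\circ F$ is real analytic on $\R$.

For the last assertion, use the given map $g:\PP^1\to Y$ in Step 1 for every
$j$, together with the last sentence of Lemma \ref{lem:graft}. Then there are
no holes and $X=\C$.
\end{proof}

We turn to the tangent bundle. Put
\[
s(\epsilon)=\sup\{d(y,y'):y\in Y,\ y'\in B_\epsilon(y)\}\leq\epsilon.
\]
The next lemma replaces the bound $\epsilon$ in Definition \ref{def:B} by
$s(\epsilon)$, which could be much smaller. This is what makes rescaling
possible.

\begin{lemma}\label{lem:hered}
Let $h:\overline\D\to Y$ be holomorphic and let $y'\in B_\epsilon(h(0))$. Then
there is a holomorphic map $h':\D\to Y$ with $h'(0)=y'$ and
$d(h,h')\leq s(\epsilon)$ on $\D$.
\end{lemma}

\begin{proof}
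Put $g_0(z)=h(1/z)$ on $\Omega_0=\PP^1\setminus\overline\D$, and let
$a_1,a_2,\dots$ be distinct finite points which are dense in $\Omega_0$. Fix
$m$. For $i\leq m$, Lemma \ref{lem:one} gives a bordered test map $g_i$ at
$g_0(a_i)$ such that $B_\epsilon(g_i)$ lies in the open ball of radius
$s(\epsilon)+1/m$ about $g_0(a_i)$. The maps $g^\delta$ of Lemma
\ref{lem:graft} are test maps at $h(0)$, so each is $\epsilon$-close to a
holomorphic map with value $y'$ at $\infty$. Letting $\delta\to0$, we obtain a
holomorphic map $F_m:\Omega_0\to Y$, $\epsilon$-close to $g_0$, with
\[
F_m(\infty)=y',\qquad d(F_m(a_i),g_0(a_i))<s(\epsilon)+1/m\quad(i\leq m).
\]
A subsequence of $(F_m)$ converges to a map $F$ by Lemma \ref{lem:montel}. Take
$h'(\zeta)=F(1/\zeta)$.
\end{proof}

\begin{prop}\label{prop:psef}
If $s(\epsilon)>0$ for all $\epsilon>0$, then $TY$ is pseudoeffective.
\end{prop}

\begin{proof}
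Let $\epsilon_k\to0$ and $s_k=s(\epsilon_k)$. Choose $y_k\in Y$ and
$y_k'\in B_{\epsilon_k}(y_k)$ with $d(y_k,y_k')\geq s_k/2$. After passing to a
subsequence, $y_k\to y$ and, in local coordinates at $y$,
\[
(y_k'-y_k)/s_k\to v\in T_yY,\qquad 1/2\leq|v|\leq1.
\]
The tangent vector $v$ does not depend on the coordinates.

We claim that for every holomorphic map $h:\overline\D\to Y$ with $h(0)=y$
there is a holomorphic section $\xi$ of $h^*TY$ over $\D$ with $\xi(0)=v$ and
$|\xi|\leq1$. Take $\Theta$ as in (S2). For large $k$ write
$y_k=\Theta(0,c_k)$, where $c_k\to0$, and put $h_k=\Theta(\cdot,c_k)$. Lemma
\ref{lem:hered} gives a holomorphic map $h_k'$ with $h_k'(0)=y_k'$ and
$d(h_k,h_k')\leq s_k$. For large $k$ we can therefore write
\[
h_k'(\zeta)=\Theta\bigl(\zeta,c_k+s_k\sigma_k(\zeta)\bigr)
\]
with uniformly bounded holomorphic maps $\sigma_k:\D\to\C^n$. Let $\sigma$ be
the limit of a subsequence and put
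$\xi(\zeta)=\partial_c\Theta(\zeta,0)\sigma(\zeta)$. Then $\xi(0)=v$, and along
this subsequence
\[
|\xi(\zeta)|=\lim d(h_k(\zeta),h_k'(\zeta))/s_k\leq1.
\]
This proves the claim.

Let $\nu=Pu$ be the function \eqref{eq:poletsky} for $V=T^*Y$ and
$u(\lambda)=\log|\lambda|$. Multiplying discs by constants in the fibres shows
that $\nu$ satisfies \eqref{eq:homog}. Choose $\lambda_0\in T_y^*Y$ with
$\langle\lambda_0,v\rangle=1$. Let $\lambda:\overline\D\to T^*Y$ be a
holomorphic disc with centre $\lambda_0$, let $h$ be its projection to $Y$, and
take $\xi$ as in the claim. The function $\langle\lambda,\xi\rangle$ is
holomorphic, equals $1$ at the origin, and is bounded in modulus by
$|\lambda|$. Hence
\[
0\leq\int_0^{2\pi}\log|\lambda(re^{i\theta})|\,d\theta
\]
for $r<1$, and by Fatou's lemma also for $r=1$. Thus $\nu(\lambda_0)\geq0$. By
the theorem of Poletsky and Rosay, $\nu$ is plurisubharmonic.
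\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $s(\epsilon)=0$ for some $\epsilon$, then $B_\epsilon(y_0)=\{y_0\}$ for any
$y_0$. Proposition \ref{prop:criterion} then applies to a coordinate function
vanishing at $y_0$, contrary to the hypothesis. So (i) follows from Proposition
\ref{prop:psef}.

If $g$ is a trapped rational curve, then for small $\epsilon$ the set
$B_\epsilon(g)$ lies in a proper analytic subset $Z$ of $Y$. Choose
$\varphi\not\equiv0$ near $y_0=g(\infty)$ vanishing on $Z$. The last assertion
of Proposition \ref{prop:criterion} gives (ii).
\end{proof}

\section{Projective target}\label{sec:proj}

Theorem \ref{thm:main} does not exclude certain quotients of homogeneous
manifolds, so we first apply Proposition \ref{prop:criterion} to these
directly. The first lemma exploits monodromy. It is related to Widom's theorem
\cite{Wid} that a unitary flat bundle on a Riemann surface need not have
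nonzero bounded holomorphic sections.

\begin{lemma}\label{lem:flat}
Let $N$ be $\C^l$ with $l\geq1$, or $\PP^1$, in which case put $l=1$. Let
$Y=(\C^k\times N)/\Gamma$, where $\Gamma$ is a discrete group of holomorphic
isometries of the standard product metric acting freely. Suppose that $\Gamma$
contains an element $\gamma(u,w)=(u+\tau,Lw)$, where $L\in U(l)$ does not have
the eigenvalue $1$. Then $Y$ does not have the Arakelian property.
\end{lemma}

\begin{proof}
Give $Y$ the quotient metric and take $\epsilon$ small. The map
$\tilde g(t)=(t\tau,0)$ satisfies $\tilde g(t+1)=\gamma\tilde g(t)$, so it
induces a holomorphic map $g:\C/\Z\cong\C^*\to Y$. A holomorphic map
$\epsilon$-close to $g$ has a unique lift $\tilde g'$ which is $\epsilon$-close
to $\tilde g$. By uniqueness, $\tilde g'(t+1)=\gamma\tilde g'(t)$. The
difference $\tilde g'-\tilde g$ is a bounded entire map to $\C^k\times\C^l$,
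hence a constant $(a,b)$. Then $Lb=b$, so $b=0$. It follows that
$B_\epsilon([0,0])$ lies in the set $\{w=0\}$ in the local coordinates $(u,w)$.
Apply Proposition \ref{prop:criterion}.
\end{proof}

For a lattice $\Lambda\subset\C$, \emph{Atiyah's surface} is the quotient of
$\C\times\PP^1$ by the maps
\[
(u,w)\mapsto(u+\tau,w+\bar\tau),\qquad\tau\in\Lambda.
\]
It is the projectivisation of the nonsplit extension of $\mathcal O$ by
$\mathcal O$ over $\C/\Lambda$.

\begin{lemma}\label{lem:atiyah}
Atiyah's surface does not have the Arakelian property.
\end{lemma}

\begin{proof}
Let $y_0=[0,\infty]$, and let $\varphi=1/w$ in the local coordinates $(u,1/w)$
at $y_0$. For $M>2$ put $y_M=[0,M]$. By Proposition \ref{prop:criterion} it is
enough to show that, for a fixed small $\epsilon$ and all large $M$,
\begin{equation}\label{eq:atiyah}
|w|\geq M/2-1\qquad\text{on }B_\epsilon(y_M).
\end{equation}

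Consider $g(u)=[u,M]$, $u\in\C$, and let $g':\C\to Y$ be holomorphic and
$\epsilon$-close to $g$. By Liouville's theorem $g'(u)=[u+a,W(u)]$, where $a$
is a small constant, say $|a|\leq1/2$, and $W:\C\to\PP^1$ is holomorphic. The
map $[u,w]\mapsto w-\bar u$ is a smooth, hence Lipschitz, map $Y\to\PP^1$. So
the spherical distance between $W(u)-\bar u-\bar a$ and $M-\bar u$ is
$O(\epsilon)$, uniformly in $u$ and $M$. Put
\[
V(\zeta)=W(M+\zeta)-M-\bar a.
\]
Then $V(\zeta)-\bar\zeta$ is within spherical distance $O(\epsilon)$ of
$-\bar\zeta$. For small $\epsilon$ this gives
\[
|V(\zeta)|\leq1/2\quad(|\zeta|\leq1),\qquad
V(\zeta)\neq\bar\zeta\quad(|\zeta|\geq1).
\]

Let $q(\zeta)=\zeta V(\zeta)$, a meromorphic function with $q(0)=0$. For
$r\geq1$ the equation $q=r^2$ has no solution on the circle $|\zeta|=r$. The
number of its solutions in $|\zeta|<r$, counted with multiplicity, is therefore
independent of $r\geq1$, and it is zero for $r=1$. It follows that $q$ omits
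the whole ray $[r^2,\infty)$ on the disc $|\zeta|<r$. In particular $q$ has no
poles. Moreover $-q(r\zeta)/(4r^2)$ is subordinate to the Koebe function
$\zeta/(1-\zeta)^2$, so $|q|\leq8r^2$ on $|\zeta|\leq r/2$. Hence $q$ is a
polynomial of degree at most $2$. Thus $V(\zeta)=\alpha+\beta\zeta$, and
$|\alpha|,|\beta|\leq1/2$ by Cauchy's estimates. Finally,
\[
|W(0)|=|(1-\beta)M+\alpha+\bar a|\geq M/2-1,
\]
which proves \eqref{eq:atiyah}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Homogeneous manifolds have the Arakelian property by \cite{F19}. Suppose
conversely that $Y$ has this property. By Theorem \ref{thm:main}, $TY$ is
pseudoeffective and $Y$ has no trapped rational curve. Consequently
\begin{equation}\label{eq:nef}
D\cdot C\geq0\quad\text{for every effective divisor $D$ and rational curve $C$.}
\end{equation}
Indeed, if $D\cdot C<0$, then all holomorphic maps near the normalisation of
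$C$ are homotopic to it, and so have image in the support of $D$.

(a) A curve with pseudoeffective tangent bundle has genus at most one. By
H\"oring, Liu and Shao \cite{HLS}, a smooth hypersurface of dimension at least
two with pseudoeffective tangent bundle is a hyperplane or a quadric. All of
these are homogeneous.

(b) Let $D_1,\dots,D_r$ be the invariant prime divisors. By \eqref{eq:nef}
they have nonnegative degree on every invariant curve, so the bundles
$\mathcal O(D_i)$ are globally generated \cite[Chapter 6]{CLS}. The Euler
sequence \cite[Chapter 8]{CLS} exhibits $TY$ as a quotient of
$\bigoplus_i\mathcal O(D_i)$. Hence $TY$ is globally generated and $Y$ is
homogeneous.

(c) By the Beauville--Bogomolov decomposition \cite{Bea}, there is a finite
unramified covering $\pi:\widetilde Y\to Y$ such that $\widetilde Y$ is a
product of a torus and of simply connected Calabi--Yau and irreducible
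symplectic manifolds.

Suppose that $\widetilde Y=Y'\times Z$, where $Z$ is a factor of one of the
last two kinds. By H\"oring and Peternell \cite{HP}, $TZ$ is not
pseudoeffective. By Proposition \ref{prop:psef} there is $\epsilon_1>0$ with
$B_{\epsilon_1}(z)=\{z\}$ for all $z\in Z$. Fix $(x,z)\in\widetilde Y$. If $g$
is a test map at $z$, then $\pi\circ(x,g)$ is a test map at $\pi(x,z)$. For
small $\epsilon$, independent of $g$, every holomorphic map $\epsilon$-close to
$\pi\circ(x,g)$ has a lift near $(x,g)$, and the second component of this lift
is $\epsilon_1$-close to $g$. So, in the local product coordinates,
$B_\epsilon(\pi(x,z))$ lies in $Y'\times\{z\}$. This contradicts Proposition
\ref{prop:criterion}.

Thus $\widetilde Y$ is a torus, and $Y=\C^n/\Gamma$ for a discrete group
$\Gamma$ of holomorphic Euclidean motions acting freely. Suppose that some
$\gamma\in\Gamma$ is not a translation. Split $\C^n$ into the fixed space of
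its linear part and the orthogonal complement. After a change of origin,
$\gamma$ has the form excluded by Lemma \ref{lem:flat}. Hence $Y$ is a torus.

(d) We refer to \cite{BHPV} for the facts about surfaces used below, and begin
with two observations.

First, $Y$ contains no smooth rational or elliptic curve $C$ with $C^2<0$. The
rational case is covered by \eqref{eq:nef}. In the elliptic case, Grauert's
criterion gives a bounded holomorphic map from a neighbourhood of $C$ to a
Euclidean space whose only fibre with more than one point is $C$. Let
$g:\C\to C$ be the universal covering. For small $\epsilon$, a holomorphic map
$\epsilon$-close to $g$ is nonconstant and has values in this neighbourhood. By
Liouville's theorem it has values in $C$. Thus $B_\epsilon(g(0))\subset C$,
contrary to Proposition \ref{prop:criterion}.

Secondly, no finite unramified covering $\widetilde Y$ of $Y$ maps onto a curve
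of genus at least two. Otherwise every entire curve in $\widetilde Y$ would lie
in a fibre of this map. But the Arakelian property for $E=\overline\D$ and
$X=\C$ implies, by lifting, that every holomorphic disc in $\widetilde Y$ is a
limit of entire curves.

Suppose that $Y$ is not uniruled. Jia, Lee and Zhong \cite{JLZ} proved that a
non-uniruled projective surface has pseudoeffective tangent bundle if and only
if it is minimal and $c_2=0$. So $Y$ is minimal with $c_2(Y)=0$, and in
particular it is not of general type. If its Kodaira dimension were one, then
all fibres of its elliptic fibration would be multiples of smooth elliptic
curves, and the base orbifold would be hyperbolic by the canonical bundle
formula. This orbifold has a finite covering by a curve of genus at least two.
The normalised pullback of $Y$ is unramified over $Y$, contrary to the second
observation. Hence the Kodaira dimension is zero, $c_1(Y)=0$, and (c) applies.

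Suppose finally that $Y$ is uniruled. By the two observations, $Y$ is $\PP^2$,
$\PP^1\times\PP^1$, or a $\PP^1$-bundle over an elliptic curve $\C/\Lambda$
with no section of negative self-intersection. In the last case Atiyah's
classification \cite{Ati} shows that $Y$ is the projectivisation of one of the
following bundles: $\mathcal O\oplus\mathcal L$ with $\deg\mathcal L=0$, an
indecomposable bundle of odd degree, or the nonsplit extension of $\mathcal O$
by $\mathcal O$. The third is excluded by Lemma \ref{lem:atiyah}. The first two
are projectively unitary flat, so $Y$ is the quotient of $\C\times\PP^1$ by the
maps $(u,w)\mapsto(u+\tau,\rho(\tau)w)$ for a homomorphism
$\rho:\Lambda\to PU(2)$. Every nontrivial element of $PU(2)$ is conjugate to a
rotation $w\mapsto Lw$ with $L\neq1$, so $\rho$ is trivial by Lemma
\ref{lem:flat}. Therefore $Y=(\C/\Lambda)\times\PP^1$, which is homogeneous.
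\end{proof}

\end{document}
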